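\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathrm{d}}
\newcommand*\diff{\mathop{}\!\D}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\title{Energy scaling and bunching profile in a continuum model of epitaxial growth: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
We revisit the variational theory of step bunching that Luo, Xiang, and Yip \cite{LYY} developed for a continuum model of vicinal surfaces. Their minimum energy scaling law is derived from the regularity of minimizers and a Fourier analysis of the non-local energy. We obtain it in a few lines by integrating one pointwise inequality. The proof gives explicit constants and corrects a factor of two: the minimum energy is $-\frac{A^2}{2n}\abs{\log\eps}+O(1)$. Independently of the scaling law, we give short proofs of the existence, symmetry, unimodality, and smoothness of minimizers for the same Lennard--Jones exponents as in \cite{LYY}, using neither the Riesz rearrangement inequality nor elliptic regularity theory.
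\end{abstract}

\section{Introduction}

The surface of a strained film grown at a small angle to a crystal plane is a staircase of atomic steps. Misfit stress makes the steps attract each other over long distances, while force dipoles keep neighbors apart. The competition between these two effects gathers the steps into bunches. A discrete model of this instability is due to Tersoff et al.\ \cite{Tersoff}, and its continuum counterpart to Xiang and E \cite{Xiang,XiangE}.

For the discrete model, Luo, Xiang, and Yip identified the one-bunch structure and the scaling of the minimum energy \cite{LYY16}, and later treated Lennard--Jones $(m,n)$ interactions \cite{LYY21}. For the continuum model, weak solutions were studied by Dal Maso et al.\ \cite{DFL}, and the energy scaling in $2+1$ dimensions by Fan et al.\ \cite{FLX}. The work closest to ours is \cite{LYY}. There the periodic continuum energy is shown to have minimizers, which are symmetric, unimodal, and, if $m\leq0$, smooth. The analysis culminates in a logarithmic scaling law for the minimum energy when $m=0$ \cite[Theorem 5]{LYY}.

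The substance of the scaling law is its lower bound. In \cite{LYY} this bound is proved for a minimizer. The argument passes through existence, rearrangement, the Euler--Lagrange equation, and regularity. It then removes a null Lagrangian, expands the non-local energy in Fourier series, and estimates low and high frequencies separately. Another route to lower bounds for energies of this type is the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}, as used by Carrillo et al.\ \cite{CCV} for a Keller--Segel energy.

In this paper, we show that none of these tools is needed. We subtract a constant from the logarithmic kernel and apply $2rs\leq r^2+s^2$ where the remainder is positive. This bounds the energy of every admissible profile, with the sharp leading coefficient. Cutting a logarithmic kernel at the size of the core is an old device, familiar from Turkington's work on concentrated vortices \cite{Turkington}; our observation is that it replaces the whole chain above. The test profile and the final minimization in one variable are those of \cite{LYY}.

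We also reprove the theorems of \cite{LYY} on the shape of minimizers. Existence comes from the direct method, as it does there. Symmetry is deduced in \cite{LYY}, and recently in \cite{Haskovec} for an aggregation model, from the periodic Riesz rearrangement inequality. We argue directly by reflection, following the polarization method of Baernstein and Taylor \cite{BT} (see \cite{BWW} for its application to minimizers). For smoothness we apply the implicit function theorem to translations, a trick associated with Angenent \cite{Angenent}. We take the continuum energy as given and do not revisit its derivation from the discrete model \cite[Theorem 1]{LYY}, on which none of these results depends.

\section{Main results}

Fix $A>0$, $\gamma>0$, and $-1<m<1<n$, and let $\Omega=[-\frac12,\frac12]$. As in \cite{LYY}, the admissible heights form the set
\[
X:=\Big\{h\in H^1_{\mathrm{loc}}(\sR)\ \Big|\ \tilde h(x):=h(x)-Ax\text{ is $1$-periodic},\ \int_\Omega\tilde h\diff x=0,\ h_x\geq0\Big\}.
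\]
Passing to the step density $\rho=h_x$ identifies $X$ with the set of $1$-periodic functions such that
\begin{equation}\label{eq..admissible}
\rho\in L^2(\Omega),\qquad\rho\geq0,\qquad\int_\Omega\rho\diff x=A.
\end{equation}
We use $h$ and $\rho$ interchangeably as arguments of functionals. Norms and convolutions are taken over one period. For $\eps>0$, the energy is
\begin{align}
E[h]&:=-I_m[h]+\eps^{1-m}\int_\Omega\Phi_{m,n}(\rho)\diff x,\label{eq..energy}\\
I_m[h]&:=\frac12\int_\Omega\int_\Omega K_m(x-y)\rho(x)\rho(y)\diff x\diff y.\label{eq..nonlocal}
\end{align}
With $b:=\frac{\gamma}{n(n+1)}$, the local density is given by $\Phi_{m,n}(0)=0$ and, for $\xi>0$,
\[
\Phi_{m,n}(\xi):=\begin{cases}
\xi\log\xi+b\xi^{n+1},&m=0,\\[2pt]
\frac{1}{m(m+1)}\xi^{m+1}+b\xi^{n+1},&m\neq0.
\end{cases}
\]
The kernel $K_m$ is the even $1$-periodic function with
\begin{equation}\label{eq..kernel}
K_m(z):=\int_z^{1/2}\sum_{k=0}^\infty\big[(k+s)^{-m-1}-(k+1-s)^{-m-1}\big]\diff s,\qquad0<z\leq\tfrac12.
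\end{equation}
For $m=0$ the series sums to $\pi\cot\pi s$, so that
\[
K_0(z)=-\log\abs{\sin\pi z}.
\]

Formulas \eqref{eq..energy}--\eqref{eq..nonlocal} are the kernel form of the energy, stated in \cite[Section 2]{LYY} and used in the proofs there. That paper first introduces the energy through a principal value, which for $m=0$ is
\begin{equation}\label{eq..pv}
E^{\mathrm{pv}}[h]:=-\frac12\int_\Omega h(x)\,\mathrm{P.V.}\!\int_\sR\frac{\tilde h_x(y)}{x-y}\diff y\diff x+\eps\int_\Omega\Phi_{0,n}(h_x)\diff x.
\end{equation}
Since $h$ is not periodic, the two forms actually differ by a boundary term. We work with $E$, and check in Proposition \ref{prop..pv} that the scaling law holds for $E^{\mathrm{pv}}$ with the same constants.

\medskip
\textbf{(i) Minimum energy scaling law.}
Our main theorem determines the minimum energy up to a bounded error.

\begin{thm}[minimum energy scaling law]\label{thm..scaling}
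Let $A>0$, $m=0$, and $n>1$. For every $0<\eps\leq1$,
\begin{equation}\label{eq..scaling}
-\frac{A^2}{2n}\abs{\log\eps}-C\leq\inf_{h\in X}E[h]\leq-\frac{A^2}{2n}\abs{\log\eps}+C',
\end{equation}
where $C=1+\frac A2(2b)^{-1/(n-1)}$ and $C'=2A^2+bA^{n+1}$.
\end{thm}

\begin{rmk}[the leading coefficient]
Theorem 5 of \cite{LYY} is printed with $A^2/n$ in place of $A^2/(2n)$. Its lower bound is thus implied by ours. Its upper bound contradicts \eqref{eq..scaling} and is false as printed: the factor $\frac12$ in \eqref{eq..nonlocal} is dropped there when the test profile is evaluated. The printed law is correct for the energy without this factor. Indeed, that energy is $2E$ with $\eps$ replaced by $\eps/2$, so by \eqref{eq..scaling} its infimum is $-\frac{A^2}{n}\abs{\log\eps}+O(1)$.
\end{rmk}

\textbf{(ii) Existence, symmetry, and regularity of the bunching profile.}
The next three statements correspond to \cite[Theorems 2--4]{LYY}. They hold for all $A>0$ and $\eps>0$.

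\begin{thm}[existence]\label{thm..existence}
For $-1<m<1<n$, the energy $E$ attains its minimum on $X$.
\end{thm}

\begin{thm}[symmetry and unimodality]\label{thm..symmetry}
Let $-1<m<1<n$. After a translation and a change on a null set, the density $\rho$ of any minimizer is even and is non-increasing on $(0,\frac12)$. Thus $\rho$ is its own symmetric decreasing rearrangement, and its support in $\Omega$ is an interval $[-R_0,R_0]$ with $0<R_0\leq\frac12$.
\end{thm}

\begin{thm}[regularity]\label{thm..regularity}
Let $-1<m\leq0$ and $n>1$. Every minimizer $h$ belongs to $C^\infty(\sR)$ and satisfies $h_x>0$ everywhere.
\end{thm}

The regularity statement in \cite{LYY} is that $h$ is smooth on $[-R_0,R_0]$ and constant on $(R_0,1-R_0)$. Theorem \ref{thm..regularity} contains it and shows in addition that $R_0=\frac12$.

Section \ref{sec..scaling} proves Theorem \ref{thm..scaling}, and Section \ref{sec..profile} proves Theorems \ref{thm..existence}--\ref{thm..regularity}. Neither set of proofs uses the other.

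\section{Minimum energy scaling law}\label{sec..scaling}

In this section $m=0$. Write $d=d(x,y):=\operatorname{dist}(x-y,\sZ)$ and $\log^+t:=\max\{\log t,0\}$. Since $2d\leq\sin\pi d\leq\pi d$ for $0\leq d\leq\frac12$, we have
\begin{equation}\label{eq..sine}
\log\frac1{\pi d}\leq K_0(x-y)\leq\log\frac1{2d}.
\end{equation}
The following estimate takes the place of \cite[Proposition 8]{LYY}.

\begin{prop}[bound on the non-local energy]\label{prop..key}
For all $h\in X$ and $0<\ell\leq1$,
\[
I_0[h]\leq\frac{A^2}2\log\frac1\ell+\frac\ell2\int_\Omega\rho^2\diff x.
\]
\end{prop}

\begin{proof}
Write $\log\frac1{2d}=\log\frac1\ell+\log\frac\ell{2d}$. By \eqref{eq..sine} and $\rho\geq0$,
\begin{equation}\label{eq..pointwise}
K_0(x-y)\rho(x)\rho(y)\leq\rho(x)\rho(y)\log\frac1\ell+\frac{\rho(x)^2+\rho(y)^2}2\log^+\frac\ell{2d}.
\end{equation}
The integral of $\log^+\frac\ell{2d}$ in either variable is $2\int_0^{\ell/2}\log\frac\ell{2z}\diff z=\ell$. Now integrate \eqref{eq..pointwise} over $\Omega\times\Omega$ and divide by two.
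\end{proof}

\begin{proof}[Proof of Theorem \ref{thm..scaling}]
Set $\ell:=\eps^{1/n}\leq1$, so that $\frac{A^2}2\log\frac1\ell=\frac{A^2}{2n}\abs{\log\eps}$.

1. \emph{Lower bound.} Let $h\in X$. Proposition \ref{prop..key}, together with $\eps=\ell^n$ and $\eps\rho\log\rho\geq-1$, gives
\[
E[h]\geq-\frac{A^2}2\log\frac1\ell-1+\int_\Omega\rho\,\Big[b(\ell\rho)^n-\frac{\ell\rho}2\Big]\diff x.
\]
The bracket is non-negative where $\ell\rho\geq t_0:=(2b)^{-1/(n-1)}$, and it is at least $-t_0/2$ elsewhere. Hence the integral is at least $-At_0/2$, as required.

2. \emph{Upper bound.} Let $h^0\in X$ have density $\rho^0=A/\ell$ on $[-\frac\ell2,\frac\ell2]$ and $\rho^0=0$ on the rest of $\Omega$. Any two points of this interval have $d\leq\ell$, so \eqref{eq..sine} gives $I_0[h^0]\geq\frac{A^2}2\log\frac1{\pi\ell}$. The local energy is $\ell^nA\log\frac A\ell+bA^{n+1}\leq A^2+bA^{n+1}$, because $\log t\leq t$. Therefore
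\begin{equation}\label{eq..upper}
E[h^0]\leq-\frac{A^2}2\log\frac1\ell+\frac{A^2}2\log\pi+A^2+bA^{n+1},
\end{equation}
and the claim follows from $\log\pi<2$.
\end{proof}

\begin{rmk}[width of the bunch]
In \eqref{eq..pointwise} we discarded the term $-\rho(x)\rho(y)\log^+\frac{2d}\ell$. If we keep it, the two steps show that every minimizer satisfies
\[
\int_\Omega\int_\Omega\rho(x)\rho(y)\log^+\frac{2d}\ell\diff x\diff y\leq2(C+C').
\]
Hence $\int_\Omega\rho(y)\log^+\frac{2d(x_0,y)}\ell\diff y\leq2(C+C')/A$ for some $x_0$. For every $R\geq1$, the steps at distance more than $R\eps^{1/n}$ from $x_0$ therefore have total height at most $2(C+C')/(A\log(2R))$, uniformly in $\eps\leq1$.
\end{rmk}

We close the section by reconciling the two definitions of the energy. This integration by parts is the one in \cite[Proposition 4]{LYY}, with its boundary term retained.

\begin{prop}[principal value form]\label{prop..pv}
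For every $h\in X$,
\begin{equation}\label{eq..boundary}
E^{\mathrm{pv}}[h]=E[h]+\frac A2(K_0*\rho)(\tfrac12).
\end{equation}
Moreover, \eqref{eq..scaling} holds with $E^{\mathrm{pv}}$ in place of $E$.
\end{prop}

\begin{proof}
Constants have principal value zero, so $\tilde h_x$ may be replaced by $\rho$ in \eqref{eq..pv}. Summing over periods, the principal value becomes the limit as $\delta\to0^+$ of
\[
\int_{\delta<\abs z<1/2}\pi\cot(\pi z)\rho(x-z)\diff z=-(K^\delta*\rho)'(x),\qquad K^\delta:=\min\{K_0,K_0(\delta)\}.
\]
This limit exists in $L^2$ (Appendix \ref{sec..appendix}). Since $K^\delta$ is Lipschitz and $h(\frac12)-h(-\frac12)=A$,
\[
-\int_\Omega h\,(K^\delta*\rho)'\diff x=\int_\Omega\rho\,(K^\delta*\rho)\diff x-A\,(K^\delta*\rho)(\tfrac12).
\]
As $K^\delta\to K_0$ in $L^2$, we have $K^\delta*\rho\to K_0*\rho$ uniformly, and \eqref{eq..boundary} follows.

The boundary term is non-negative, so the lower bound persists. For $h^0$ it equals
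\[
-\frac{A^2}2\int_\Omega\log\cos(\pi\ell y)\diff y\leq-\frac{A^2}2\int_\Omega\log\cos(\pi y)\diff y=\frac{A^2}2\log2.
\]
Adding this to \eqref{eq..upper} and using $\log(2\pi)<2$ gives the upper bound.
\end{proof}

\section{Existence, symmetry, and regularity of minimizers}\label{sec..profile}

We return to general $m$ and abbreviate $K:=K_m$ and $\Psi:=\eps^{1-m}\Phi_{m,n}$. The function $\Psi$ is continuous on $[0,\infty)$ and grows faster than $\xi^2$. It is strictly convex, since $\Phi_{m,n}''(\xi)=\xi^{m-1}+\gamma\xi^{n-1}$.

For $0<s<\frac12$ we have $s<1-s<1+s<2-s<\cdots$. The series in \eqref{eq..kernel} is thus alternating with decreasing terms, and its sum lies in $(0,s^{-m-1})$. It follows that $K$ is non-negative, strictly decreasing on $(0,\frac12]$, and integrable on $\Omega$, and that $K\in L^2(\Omega)$ if $m\leq0$.

\begin{proof}[Proof of Theorem \ref{thm..existence}]
We have $I_m[\rho]\leq\frac12\norm K_{L^1}\norm\rho_{L^2}^2$, so the growth of $\Psi$ gives $E[\rho]\geq\norm\rho_{L^2}^2-c$ for some constant $c$. The constant density has finite energy. Hence some minimizing sequence converges weakly in $L^2$, and its limit satisfies \eqref{eq..admissible}.

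The local energy is convex and, by Fatou's lemma, lower semicontinuous in $L^2$; it is therefore weakly lower semicontinuous. Convolution with $K$ is a compact operator on $L^2$, because the Fourier coefficients of $K$ tend to zero. So $I_m$ passes to the limit, and the limit is a minimizer.
\end{proof}

For the symmetry, we compare a minimizer with each of its mirror images. Let $J:=(0,\frac12)$.

\begin{prop}[comparison with reflections]\label{prop..reflection}
Let $\rho$ be the density of a minimizer and let $t\in\sR$. The function $w_t(s):=\frac12[\rho(t-s)-\rho(t+s)]$ is either non-negative a.e.\ on $J$ or non-positive a.e.\ on $J$.
\end{prop}

\begin{proof}
For $s\in J$, write $\rho(t\mp s)=e(s)\pm w(s)$ with $w=w_t$. Splitting the period into its two halves gives
\begin{align*}
I_m[\rho]={}&\int_J\int_J[K(s-r)+K(s+r)]\,e(s)e(r)\diff s\diff r\\
&+\int_J\int_J[K(s-r)-K(s+r)]\,w(s)w(r)\diff s\diff r.
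\end{align*}
The second bracket is strictly positive, since $\abs{s-r}<\min\{s+r,1-s-r\}$. Replacing $w$ by $\abs w$ merely swaps the values $\rho(t-s)$ and $\rho(t+s)$ for some $s$. This preserves \eqref{eq..admissible} and the local energy, and it increases $I_m$ by
\[
4\int_J\int_J[K(s-r)-K(s+r)]\,w^+(s)w^-(r)\diff s\diff r,
\]
where $w^\pm:=\max\{\pm w,0\}$. By minimality, one of $w^+$ and $w^-$ vanishes a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm..symmetry}]
Translate $\rho$ so that $c:=\int_\Omega\rho(x)\mathrm e^{2\pi\mathrm ix}\diff x$ is real and non-negative. Then
\[
2\int_Jw_t(s)\sin(2\pi s)\diff s=\int_\Omega\rho(x)\sin\big(2\pi(t-x)\big)\diff x=c\sin(2\pi t).
\]
Since $\sin(2\pi s)>0$ on $J$, Proposition \ref{prop..reflection} yields $w_0=0$ a.e., and $w_t\geq0$ a.e.\ for each $t\in J$. The first relation says that $\rho$ is even. By Fubini's theorem and the substitution $(x,y)=(t-s,t+s)$, the second gives $\rho(x)\geq\rho(y)$ for almost all pairs $0<x<y<\frac12$. Averaging over small intervals extends this to all Lebesgue points $x<y$ in $J$.
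\end{proof}

Now let $m\leq0$. Then $\Psi'$ tends to $-\infty$ at $0$ and to $+\infty$ at $\infty$, so it has a smooth increasing inverse $G:\sR\to(0,\infty)$.

\begin{prop}[Euler--Lagrange equation]\label{prop..EL}
Let $-1<m\leq0$. The density of a minimizer is continuous and positive, and $\rho=G(K*\rho+\lambda)$ on $\sR$ for some $\lambda\in\sR$.
\end{prop}

\begin{proof}
The function $u:=K*\rho$ is continuous, being the convolution of two $L^2$ functions. By the intermediate value theorem, we can choose $\lambda$ so that $\sigma:=G(u+\lambda)$ has integral $A$. For $0<\theta<1$, minimality and the convexity of $\Psi$ give
\[
0\leq E[\rho+\theta(\sigma-\rho)]-E[\rho]\leq\theta\int_\Omega\big[\Psi(\sigma)-\Psi(\rho)-u\,(\sigma-\rho)\big]\diff x+O(\theta^2).
\]
Divide by $\theta$ and let $\theta\to0$. Since $u=\Psi'(\sigma)-\lambda$ and $\int_\Omega(\sigma-\rho)\diff x=0$, we obtain
\[
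\int_\Omega\big[\Psi(\rho)-\Psi(\sigma)-\Psi'(\sigma)(\rho-\sigma)\big]\diff x\leq0.
\]
By strict convexity, the integrand is positive wherever $\rho\neq\sigma$. Hence $\rho=\sigma$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm..regularity}]
Put $g:=G'(K*\rho+\lambda)$. Write $K=P+Q$, where $P$ is smooth and periodic and $\norm g_{L^\infty}\norm Q_{L^1}<1$. Then $f:=P*\rho+\lambda$ is smooth. Let $Y$ be the Banach space of continuous $1$-periodic functions, and consider the $C^\infty$ map
\[
F:\sR\times Y\to Y,\qquad F(t,v):=v-G\big(f(\cdot+t)+Q*v\big).
\]
Its derivative in $v$ at $(0,\rho)$ is $\varphi\mapsto\varphi-g\,(Q*\varphi)$, which is invertible by the Neumann series. By the implicit function theorem, the zeros of $F$ near $(0,\rho)$ form the graph of a $C^\infty$ function of $t$.

By Proposition \ref{prop..EL}, the curve $t\mapsto\rho(\cdot+t)$ is continuous in $Y$ and satisfies $F(t,\rho(\cdot+t))=0$. It is therefore $C^\infty$ near $t=0$. Evaluating at an arbitrary point $x$ shows that $\rho$ is smooth near $x$. Its positivity was shown in Proposition \ref{prop..EL}.
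\end{proof}

\appendix

\section{The periodic Hilbert transform}\label{sec..appendix}

The following classical fact gives a meaning to \eqref{eq..pv} for $h\in X$. It is used only in Proposition \ref{prop..pv}.

\begin{thm}[conjugate function {\cite[Chapters IV and VII]{Zygmund}}]
If $f$ is $1$-periodic and $f\in L^2(\Omega)$, then $\int_{\delta<\abs z<1/2}\cot(\pi z)f(x-z)\diff z$ converges as $\delta\to0^+$, both for almost every $x$ and in $L^2(\Omega)$.
\end{thm}

\end{document}
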